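\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem{assu}[prop]{Assumption}
\newtheorem{exam}[prop]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\hel}{\mathfrak h}
\newcommand{\risk}{\mathfrak R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\NB}{\mathrm{NB}}

\title{Empirical partially Bayes multiple testing beyond $\chi^2$:\\ sparse signals, complex zeros, and RNA-Seq counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large-scale testing problems often come with one nuisance parameter per hypothesis and very few replicates. The empirical partially Bayes remedy is to learn the distribution of the nuisance parameters and to integrate them out of each p-value. Its quantitative theory has been confined to Gaussian data, although RNA-Seq counts are among its main applications. We develop a theory for general analytic models. A single procedure controls the false discovery rate in finite samples, for all fixed parameters. Given a few spare replicates, it matches the power of the oracle with only polylogarithmically many signals. For negative binomial counts, two sufficiently deep control samples are enough at every polynomial sparsity level. We then determine how fast the oracle p-values can be learned. In exponential families with gamma-like tails, the minimax exponent is given by analytic continuation, and complex zeros of a partition function obstruct the nearly parametric rate. For negative binomial counts no polynomial rate is possible with any fixed number of replicates: the minimax rate is $n^{-(\kappa_1+o(1))/(2\log\log n)}$ for an explicit constant $\kappa_1$.
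\end{abstract}

\section{Introduction}

Consider $n$ independent units. Unit $i$ has a nuisance parameter $\theta_i$ in a known compact set $\Theta\subset\RR^d$, an observation $S_i$ that is informative only about $\theta_i$, and a second observation $Y_i$. The model and the null hypotheses are
\begin{equation}\label{eq:model}
\theta_i\sim G_i,\qquad S_i\mid\theta_i\sim p_{\theta_i},\qquad H_i:\ Y_i\mid\theta_i,S_i\sim Q_{\theta_i}.
\end{equation}
The positive densities $p_\theta$ and the distributions $Q_\theta$ are known. The $G_i$ are unknown, and the conditional law of $Y_i$ is arbitrary when $H_i$ is false. We write $G=n^{-1}\sum_iG_i$. Equal $G_i$ give the \emph{hierarchical} setting, and point masses give the \emph{compound} setting, in which all parameters are fixed.

Fix a test statistic $Z_i=T(S_i,Y_i)$. A partially Bayes oracle \citep{cox} knows $G$ and reports $P_i^*=P_G(Z_i,S_i)$, where
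\begin{equation}\label{eq:oracle}
P_G(z,s)=\frac{\int Q_\theta\{y:T(s,y)\ge z\}\,p_\theta(s)\,dG(\theta)}{f_G(s)},\qquad f_G(s)=\int p_\theta(s)\,dG(\theta).
\end{equation}
The oracle then applies the procedure of \citet[BH]{bh}.

\citet{is} studied the case in which $\theta_i$ is a variance, $S_i$ is a scaled $\chi^2$ variable, and $Y_i$ is Gaussian. This is the model behind limma \citep{smyth}. They found an Eddington/Tweedie-type formula for~\eqref{eq:oracle}, and deduced that the nonparametric maximum likelihood estimator (NPMLE) of $G$ recovers the oracle p-values at a nearly parametric rate. Their bound on the false discovery rate (FDR) is asymptotic. It needs more than $n^{1/2}$ discoveries in the hierarchical setting and more than $n^{3/4}$ in the compound setting. They close by calling for an understanding of the paradigm more broadly, and name RNA-Seq count models in particular.

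We ask in which models the oracle can be imitated, at what sparsity, and how fast. The method we analyze is Algorithm~1, in which $\Lambda(G')=\sum_i\log f_{G'}(S_i)$.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{Algorithm 1.} \emph{Input:} the data, a level $\alpha\in(0,1)$, and a finite set $\mathcal N_n$ of priors on $\Theta$, chosen in advance. Let $k_n=(\log n)^{d+1}$.
\begin{enumerate}
\item Let $\mathcal G_n$ be the set of all priors $G'$ on $\Theta$ with
$$\Lambda(G')\ge\max_{\tilde G\in\mathcal N_n}\Lambda(\tilde G)-\log(n|\mathcal N_n|/\alpha).$$
\item Let $P_i=\sup_{G'\in\mathcal G_n}P_{G'}(Z_i,S_i)$.
\item Apply BH to $P_i\vee(k_n/n)$, $i=1,\dots,n$, at level $\alpha_n=\alpha(1-1/n)/(1+8/\sqrt{k_n})$.
\end{enumerate}
\end{minipage}}
\end{center}

\textbf{Validity and power.} Algorithm~1 controls the FDR for every $n$ in every model (Theorem~\ref{theo:fdr}). The harder point is that it loses no power under sparsity, where the relevant p-values are far below $n^{-1/2}$. We introduce a Tweedie-type condition with \emph{relative} error, under which the algorithm matches the oracle with very few non-nulls (Theorem~\ref{theo:power}). In any analytic model with a few spare replicates, it suffices that their number be of larger order than $(\log n)^{d+1}$. This covers the $\chi^2$ model with at least two degrees of freedom.

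\textbf{The origin of the nearly parametric rate.} For a class of multiparameter exponential families we find the minimax exponent for learning~\eqref{eq:oracle}. It measures how far the null tail probabilities can be continued to complex values of $\theta$ (Theorem~\ref{theo:exponent}). The $\chi^2$ model is easy because the Gaussian normalizing constant has no complex zeros.

\textbf{Count data.} For negative binomial counts we prove oracle power at every polynomial sparsity level (Theorem~\ref{theo:nbpower}). We also prove that the oracle p-values themselves cannot be learned at any polynomial rate, and we find the minimax rate, including the constant in its exponent (Theorem~\ref{theo:nbrate}).

\subsection{The RNA-Seq model}\label{subsec:nb}

Write $(r)_y=r(r+1)\cdots(r+y-1)$ and
\begin{equation}\label{eq:nb}
\NB(y;r,q)=\frac{(r)_y}{y!}\,q^y(1+q)^{-r-y},\qquad y=0,1,2,\dots
\end{equation}
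This law has mean $rq$ and dispersion $1/r$. It underlies edgeR \citep{edger} and DESeq2 \citep{deseq}. For gene $i$, let $S_i$ collect the counts in $K$ control samples with known library sizes $\ell_j>0$, and let $Y_i$ collect the counts in $K'\ge1$ treated samples with library sizes $\ell'_j>0$. With $\theta=(r,q)$, testing for differential expression is the case
\begin{equation}\label{eq:rnaseq}
p_\theta(s)=\prod_{j=1}^K\NB(s_j;r,\ell_jq),\qquad Q_\theta(\{y\})=\prod_{j=1}^{K'}\NB(y_j;r,\ell'_jq)
\end{equation}
of~\eqref{eq:model}. The prior is bivariate, so dispersion may depend on expression level in any way. The statistic $T$ is arbitrary, and $K,K'$ stay fixed as $n\to\infty$. We study this partially Bayes formulation, and not the edgeR and DESeq2 algorithms themselves.

\subsection{Related work}

The p-values~\eqref{eq:oracle} are the conditional predictive p-values of \citet{bb}. Following \citet{is}, \citet{lhi} treat unequal variances in two samples, and \citet{nli} obtain nearly parametric rates for limma-trend. Both papers assume Gaussian data, and the second again asks for an analysis of count methods. \citet{im} formulate partially Bayes p-values in general models and prove asymptotic calibration for continuous statistics.

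Finite-sample guarantees are known under group invariance. \citet{bs} show that BH with independent compound p-values has FDR at most $1.93\alpha$. \citet{ir} obtain finite-sample control with moderated t-statistics, and oracle power in a sparse regime under limma's parametric prior. We use neither invariance nor a parametric prior. With unequal library sizes, the counts in~\eqref{eq:rnaseq} are not exchangeable.

The ingredients of Algorithm~1 are known. Maximizing a p-value over a confidence set is due to \citet{bergerboos}, and $\mathcal G_n$ is a likelihood set of the kind used by \citet{wrb}. \citet{iw} optimize over confidence sets of priors, and \citet{iwr} profile over nuisance distributions to build compound e-values. Our power criterion follows \citet{rv}. For minimax rates we use the duality between two-point bounds and linear estimators \citep{dl,pw}; \citet{pw} also apply complex analysis to it. Lower bounds by Chebyshev extrapolation appear in \citet{wy}. The link between extremal plurisubharmonic functions and holomorphic approximation goes back to Siciak and Zaharyuta; see \citet{klimek}.

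\section{Oracle partially Bayes testing}\label{sec:oracle}

Let $\mathcal H_0$ be the set of true nulls and $n_1=n-|\mathcal H_0|$. In the compound setting the $P_i^*$ are valid only on average \citep{armstrong,is}. We need this property uniformly over small thresholds. For a set $E$ of values of $S$, let $V_E(t)=\#\{i\in\mathcal H_0:P_i^*\le t,\ S_i\in E\}$.

\begin{prop}\label{prop:max}
For every $E$ and every $k>0$,
$$\E\bigg[\sup_{t\ge k/n}\bigg(\frac{V_E(t)}{nt}-\int_Ef_G\bigg)_+\bigg]\le\frac8{\sqrt k}.$$
\end{prop}
The proof is in Supplement~\ref{app:general}, which also contains the remaining proofs for Section~\ref{sec:general}.

\section{Empirical partially Bayes testing in general models}\label{sec:general}

\subsection{Finite-sample control of the false discovery rate}

\begin{theo}\label{theo:fdr}
In model~\eqref{eq:model}, Algorithm~1 has $\mathrm{FDR}\le\alpha$ for every $n\ge2$, every $\mathcal N_n$ and all $G_1,\dots,G_n$. In the hierarchical setting, so does BH applied to $P_1,\dots,P_n$ at level $\alpha(1-1/n)$.
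\end{theo}

\begin{proof}
For any prior $\tilde G$, the inequality between geometric and arithmetic means gives
$$\E\, e^{\Lambda(\tilde G)-\Lambda(G)}=\prod_i\int \frac{f_{\tilde G}f_{G_i}}{f_G}\le1.$$
By Markov's inequality and a union bound, $\PP[G\notin\mathcal G_n]\le\alpha/n$. On $\{G\in\mathcal G_n\}$ we have $P_i\ge P_i^*$ for all $i$. If there are $R\ge1$ discoveries, then $\hat t=\alpha_nR/n\ge k_n/n$, and the false discovery proportion is at most $\alpha_nV_E(\hat t)/(n\hat t)$, with $E$ the whole space. Proposition~\ref{prop:max} gives the first claim. For the second, condition on $S_1,\dots,S_n$. The $P_i$ are then independent, and the null ones are superuniform when $G\in\mathcal G_n$, so the usual BH bound applies.
\end{proof}

The remaining results need some regularity. We write $\hel^2(G,G')=\frac12\int(\sqrt{f_G}-\sqrt{f_{G'}})^2$.

\begin{assu}[Analytic model]\label{assu:analytic}
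There are an open set $U\subset\CC^d$ containing $\Theta$, a function $W\ge0$ and a constant $c>0$ as follows. Each map $\theta\mapsto p_\theta(s)$ extends holomorphically to $U$, with $|p_\zeta(s)|\le e^{W(s)}p_\theta(s)$ for all $\zeta\in U$ and $\theta\in\Theta$. Moreover, $\sup_{\theta\in\Theta}\E_\theta e^{cW(S)}<\infty$.
\end{assu}
This holds with $W(s)=C(1+|s|)$ for natural exponential families, when $\Theta$ is interior to the natural parameter space, and for~\eqref{eq:rnaseq}, when $\Theta\subset(0,\infty)^2$.

\begin{prop}\label{prop:hellinger}
Under Assumption~\ref{assu:analytic}, the sets $\mathcal N_n$ can be chosen so that, for all $G_1,\dots,G_n$, with probability at least $1-C/n$,
$$\sup_{G'\in\mathcal G_n}\hel(G,G')\le\varepsilon_n:=C\sqrt{(\log n)^{d+1}/n}.$$
\end{prop}
We use these sets from now on. The proof is a moment matching argument as in \citet{gvdv} and \citet{zhang}. Note that $\mathcal G_n$ always contains the NPMLE over $\Theta$.

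\subsection{A Tweedie-type formula with relative error}

A Tweedie formula expresses a posterior quantity exactly through $f_G$. We ask only for an approximate expression, but require its bias and variance to shrink with the probability of the event in question.

\begin{assu}[Relative Tweedie formula]\label{assu:relative}
There is a sequence $M_n\ge1$ with the following property. For every continuous $w:\Theta\to\RR$ and every $\eta>0$ there is a constant $C$ such that, for all $n\ge2$ and all events $A$, some function $g$ satisfies
$$|\E_\theta g(S)-w(\theta)Q_\theta(A)|\le\eta\, Q_\theta(A)+C/n,\qquad \E_\theta g(S)^2\le CM_nQ_\theta(A)$$
for all $\theta\in\Theta$.
\end{assu}
The function $g$ may use extra randomization, since conditioning on $S$ preserves both inequalities.

\begin{prop}[Spare replicates]\label{prop:spare}
Let Assumption~\ref{assu:analytic} hold. Suppose that, without knowing $\theta$, one can generate from $S$ a pair $(Y',S')$ such that, given $\theta$, $Y'\sim Q_\theta$ is independent of $S'$. Suppose also that the marginal law of $S'$ identifies the prior. Then Assumption~\ref{assu:relative} holds with $M_n=1$.
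\end{prop}
For example, in a two-sample problem with identically distributed replicates, it suffices that the controls outnumber the treated samples by as many replicates as are needed for identifiability. In the model of \citet{is}, an independent beta variable splits $\sigma^2\chi^2_\nu$ into independent pieces $\sigma^2\chi^2_1$ and $\sigma^2\chi^2_{\nu-1}$, so the proposition applies for every $\nu\ge2$.

\begin{theo}\label{theo:relative}
Under Assumptions~\ref{assu:analytic} and~\ref{assu:relative}, for all $\eta,w_0>0$ there is a constant $C$ such that
$$P_{G'}(z,s)\le(1+\eta)P_G(z,s)+CM_n\frac{(\log n)^{d+1}}n$$
for all $z$, whenever $\hel(G,G')\le\varepsilon_n$ and $W(s)\le w_0$.
\end{theo}

\subsection{Oracle power under sparsity}

We also need the worst-case additive error
$$\rho_n=\sup_G\int\bar\Delta_G(s)f_G(s)\,ds,\qquad\bar\Delta_G(s)=\sup_{G':\,\hel(G,G')\le\varepsilon_n}\ \sup_z|P_{G'}(z,s)-P_G(z,s)|.$$
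Let $\mathcal D$ be the discoveries of Algorithm~1, and let $\mathcal D^*(\alpha')$ be those of BH applied to the $P_i^*$ at level $\alpha'$.

\begin{theo}\label{theo:power}
Let Assumption~\ref{assu:analytic} hold and $n_1/(\log n)^{d+1}\to\infty$. Suppose that either
\begin{enumerate}
\item[(a)] Assumption~\ref{assu:relative} holds and $n_1/\{M_n(\log n)^{d+1}\}\to\infty$, or
\item[(b)] $n\rho_n/n_1\to0$.
\end{enumerate}
Then, for every $\alpha'\in(0,\alpha)$ and arbitrary sequences of priors $G_i$ and non-null laws,
\begin{equation}\label{eq:power}
\frac1{n_1}\,\E\,\#\{i\notin\mathcal H_0:\ i\in\mathcal D^*(\alpha'),\ i\notin\mathcal D\}\longrightarrow0.
\end{equation}
\end{theo}
Thus the true discoveries that the oracle makes and Algorithm~1 misses form a vanishing fraction of the non-nulls. No condition is placed on signal strength.

\section{Minimax rates in exponential families}\label{sec:exp}

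In the hierarchical setting, define the minimax risk
$$\risk_n=\inf_{\hat P}\sup_G\E_G\sup_z|\hat P(z;S_1,\dots,S_n)-P_G(z,S_1)|.$$
By Proposition~\ref{prop:hellinger}, the NPMLE plug-in and the tail function in step~2 of Algorithm~1 both have risk at most $\rho_n+C/n$.

\begin{assu}\label{assu:exp}
The Lebesgue density of $S$ is $p_\theta(s)=b(s)e^{\theta\cdot s}/L(\theta)$ on $\{b>0\}\subset\RR^d$, and $T$ depends only on $y$. The interior $\mathcal O$ of $\{L<\infty\}$ contains no line, and $\Theta\subset\mathcal O$ is convex with nonempty interior. With $\sigma(s)=\sup_{\theta\in\mathcal O}\theta\cdot s$, there is $s_0$ such that, for every $\delta>0$ and some $c_\delta>0$,
$$b(s_0+s)\ge c_\delta\exp\{-\sigma(s)-\delta|s|\}\quad\text{for all }s\in\RR^d.$$
\end{assu}
The last condition says that $b$ decays no faster than $\mathcal O$ requires. It holds for scaled $\chi^2$ and gamma laws, nonsingular Wishart laws, and their products.

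Define the complex tube $\Omega=B+\mathrm i\RR^d$ over $B=(\Theta+\mathcal O)/2$, and the relative extremal function
$$\omega(\zeta)=\sup\{u(\zeta):\ u\text{ plurisubharmonic on }\Omega,\ u\le1\text{ on }\Omega,\ u\le0\text{ on }\Theta\}.$$
For $d=1$, $\omega(\zeta)$ is the probability that planar Brownian motion started at $\zeta$ leaves $\Omega$ before it hits $\Theta$. Put $\Omega_\gamma=\{\omega<\gamma\}$ and $h_z(\theta)=Q_\theta\{T\ge z\}$. Let $\gamma^*$ be the supremum of all $\gamma\in(0,1]$ for which every $h_z$ extends holomorphically to $\Omega_\gamma$, with bounds on compact sets that are uniform in $z$. If there is no such $\gamma$, let $\gamma^*=0$.

\begin{theo}\label{theo:exponent}
Under Assumption~\ref{assu:exp},
$$\sup\{\gamma\in[0,1]:\ \risk_n=O(n^{-\gamma/2})\}=\gamma^*.$$
Moreover, $\rho_n=O(n^{-\gamma/2})$ for all $\gamma<\gamma^*$, so the NPMLE attains this exponent.
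\end{theo}

\begin{coro}\label{coro:zeros}
Suppose in addition that $Q_\theta(dy)=e^{\theta\cdot t(y)}\mu(dy)/L_1(\theta)$, with $L_1$ finite on $\mathcal O$. Then
$$\gamma^*\ge1\wedge\inf\{\omega(\zeta):\ \zeta\in\Omega,\ L_1(\zeta)=0\},$$
with equality if $t$ is a function of $T$. In that case $\risk_n\le n^{-1/2+o(1)}$ if and only if $L_1$ has no zero in $\Omega$.
\end{coro}
Both results are proved in Supplement~\ref{app:exp}.

\begin{exam}[Variances and covariance matrices]
Let $Y\sim\mathcal N(0,\Sigma)$ in $\RR^m$, and let $S$ be Wishart with scale $\Sigma$ and at least $m$ degrees of freedom. Here $\theta=-\Sigma^{-1}/2$, and $L_1(\theta)\propto\det(-\theta)^{-1/2}$ never vanishes. Hence $\gamma^*=1$. For $m=1$ this is the exponent of \citet{is}, whose bound also has an explicit logarithmic factor.
\end{exam}

\begin{exam}[A phase transition]
Let $S$ and $Y=T$ both have density proportional to $(1+s^3)e^{\theta s}$ on $s>0$, and let $\Theta=[\theta_-,\theta_+]\subset(-\infty,0)$. Then $L_1(\theta)=(6-\theta^3)/\theta^4$ and $\Omega=\{\re\zeta<\theta_+/2\}$. Thus $\gamma^*=1$ if $\theta_+\le-6^{1/3}$, and $0<\gamma^*<1$ otherwise.
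\end{exam}

\section{Multiple testing with negative binomial counts}\label{sec:nb}

We return to~\eqref{eq:rnaseq}, which is not an exponential family in $(r,q)$. Let $K\ge2$, and let $\Theta$ be compact with $I\times J\subset\Theta\subset I\times(0,\infty)$, where $I=[r_-,r_+]$ and $J$ are nondegenerate intervals in $(0,\infty)$. For $m\ge1$ put
$$\kappa_m=\operatorname{arccosh}\frac{r_++r_-+2m}{r_+-r_-}.$$

\begin{theo}[Validity and power]\label{theo:nbpower}
For every statistic $T$, Algorithm~1 has $\mathrm{FDR}\le\alpha$ for all $n\ge2$ and all gene-specific parameters in $\Theta$. It has the oracle property~\eqref{eq:power} in each of the following cases.
\begin{enumerate}
\item[(a)] Two control libraries have size at least $\max_j\ell_j'$, and $n_1\ge n^\beta$ for some $\beta>0$.
\item[(b)] The library sizes are arbitrary, and $n_1\ge n^{1-c/\log\log n}$ for some $c<\kappa_1/2$.
\end{enumerate}
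\end{theo}
The condition on library sizes in (a) can always be met by downsampling the treated reads. The comparison is then with the oracle for the downsampled data.

\begin{theo}[Minimax rate]\label{theo:nbrate}
Let $T$ be the total treated count. Then
\begin{equation}\label{eq:nbrate}
\risk_n=\exp\Big\{-\Big(\frac{\kappa_1}2+o(1)\Big)\frac{\log n}{\log\log n}\Big\}.
\end{equation}
For every statistic $T$, the right-hand side is an upper bound on $\rho_n$.
\end{theo}
The constant $\kappa_1$ depends only on the range of dispersions, and not on the library sizes or the numbers of replicates. The slow rate is also not caused by a few exceptional counts. The proof shows that for \emph{every} fixed $s$ and integer $z\ge1$, the single number $P_G(z,s)$ cannot be estimated at a polynomial rate.

The obstruction lies outside the model, at $r=-1$, where~\eqref{eq:nb} formally becomes a Bernoulli law. There the likelihood of the controls is a polynomial of degree at most $K$ in $q$, while the null likelihood of all samples has degree $K+K'$. Both likelihoods are entire in $r$, so this mismatch limits approximation on $I$. The constant $\kappa_1$ is the Green function of $I$ evaluated at $-1$. The proofs are in Supplement~\ref{app:nb}.

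\section{Discussion}

Two properties that go together in the Gaussian model come apart in general. Matching the oracle's discoveries rests on the relative accuracy of small p-values, and this can be achieved in a wide class of models. Learning the p-values at a nearly parametric rate rests on analytic continuation, and this fails for counts. One consequence concerns diagnostics. \citet{is} recommend checking the fitted marginal law of the $S_i$. For counts such a check certifies much less, since marginals within $n^{-1/2}$ of each other can give p-values that differ by $n^{-o(1)}$.

Several limitations remain. Like \citet{is}, we assume a known compact parameter set and independent units. Our benchmark is the partially Bayes oracle for the chosen statistic, and not the best of all procedures. After discretization, step~2 of Algorithm~1 maximizes a ratio of linear functions over a convex set, but our constants are conservative and we have not tuned them for data analysis. Finally, we do not treat count regressions with further covariates, or strong sparsity when the library condition of Theorem~\ref{theo:nbpower}(a) fails.

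\appendix
\setcounter{prop}{0}\renewcommand{\theprop}{S\arabic{prop}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}

\section{Notation and standard tools}

Constants $c,C>0$ may change from line to line. They may depend on the model and on quantities declared fixed, but not on $n$ or on the priors. We write $\|F\|_V=\sup_V|F|$, and $\|\Delta\|$ for the total variation norm of a signed measure. Suprema are taken to be measurable.

The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\E_Gg(S)-\E_{G'}g(S)|\le2\hel(G,G')\{\E_G|g(S)|^2+\E_{G'}|g(S)|^2\}^{1/2}.
\end{equation}
Since $(P_G-P_{G'})f_G=(P_Gf_G-P_{G'}f_{G'})+P_{G'}(f_{G'}-f_G)$, we also have
\begin{equation}\label{eq:rho}
\rho_n\le2\int\sup\Big|\int p_\theta(s)Q_\theta\{T(s,\cdot)\ge z\}\,d(G-G')(\theta)\Big|\,ds,
\end{equation}
where the supremum is over $z\in[-\infty,\infty)$ and pairs with $\hel(G,G')\le\varepsilon_n$.

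For a compact interval $I$, let $\mathcal E_\beta(I)$ be the filled ellipse with foci at its endpoints and semi-major axis $\frac12|I|\cosh\beta$. Let $\Pi_D$ be the linear operator that truncates the Chebyshev series on $I$ at degree $D$. We use the following classical facts.
\begin{itemize}
\item $\|\Pi_DF\|_I\le(2D+1)\|F\|_I$. If $F$ is holomorphic on $\mathcal E_\beta(I)$, then $\|F-\Pi_DF\|_I\le C_\beta e^{-\beta D}\|F\|_{\mathcal E_\beta(I)}$.
\item If $P$ has degree at most $D$, then $|P(\zeta)|\le\{C(1+|\zeta|)\}^D\|P\|_I$ on $\CC$ (Bernstein), and $\|P'\|_I\le2D^2\|P\|_I/|I|$ (Markov).
\end{itemize}

Both lower bounds use Le Cam's method in the following form. When $S$ is discrete, let $\risk_n(z,s)$ be the minimax absolute error for estimating the number $P_G(z,s)$.

\begin{lemm}\label{lemm:twopoint}
Fix a prior $G_0$, and put $f_\Delta=\int p_\theta\,d\Delta$ and $\chi^2(\Delta)=\int f_\Delta^2/f_{G_0}$. If $\Delta(\Theta)=0$, $\|\Delta\|=1$ and $\chi^2(\Delta)\le1/(4n)$, then for all $z$ and $E$,
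$$\Big|\int\!\!\int_Ep_\theta(s)Q_\theta\{T(s,\cdot)\ge z\}\,ds\,d\Delta(\theta)\Big|\le4\risk_n+n^{-1/2}.$$
For discrete $S$ and $E=\{s\}$, the same holds with $\risk_n(z,s)$ in place of $\risk_n$.
\end{lemm}

\begin{proof}
Let $G,G'=(G_0+|\Delta|\pm\Delta)/2$. Then $G-G'=\Delta$ and $\hel^2(G,G')\le\chi^2(\Delta)/2\le1/(8n)$. Hence the laws of at most $n$ observations are within total variation distance $1/2$. Adding the risks at $G$ and $G'$ gives
$$\int|P_G-P_{G'}|(z,s)\,(f_G\wedge f_{G'})(s)\,ds\le4\risk_n,\qquad|P_G-P_{G'}|(z,s)\le4\risk_n(z,s).$$
Finally, $|P_Gf_G-P_{G'}f_{G'}|\le|P_G-P_{G'}|(f_G\wedge f_{G'})+|f_\Delta|$ and $\int|f_\Delta|\le\chi(\Delta)$.
\end{proof}

\section{Proofs for Sections~\ref{sec:oracle} and~\ref{sec:general}}\label{app:general}

\subsection{Proof of Proposition~\ref{prop:max}}

Adding a null version of every non-null unit can only increase $\E V_E(t)$. The average law of the $n$ units is then the null hierarchical model with prior $G$, in which $P_G(Z,S)$ is superuniform given $S$. Hence $\E V_E(t)\le nt\int_Ef_G\le nt$.

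Symmetrize with random signs, order the units by $P_i^*$, and apply Doob's $L^2$ inequality conditionally on the data. This gives
$$\E\sup_{t\le u}\{V_E(t)-\E V_E(t)\}^2\le16\,\E V_E(u)\le16nu.$$
Summing over the blocks $2^jk\le nt\le2^{j+1}k$ yields
$$\E\sup_{t\ge k/n}\Big\{\frac{V_E(t)-\E V_E(t)}{nt}\Big\}^2\le\sum_{j\ge0}\frac{16\cdot2^{j+1}k}{4^jk^2}=\frac{64}k.$$
Jensen's inequality completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:hellinger}}

Let $a=2/c$ and $E_n=\{W\le a\log n\}$, so that $\PP_\theta[S\notin E_n]\le C/n^2$. Choose $\varrho>0$ such that every closed polydisc of radius $2\varrho$ centered in $\Theta$ lies in $U$. Partition $\Theta$ into finitely many sets $\Theta_j$, each within distance $\varrho$ of a point $\vartheta_j\in\Theta$. To each prior $G'$ attach the numbers
$$\int_{\Theta_j}\{(\theta-\vartheta_j)/\varrho\}^{\mathbf k}\,dG'(\theta)\in[-1,1],\qquad|\mathbf k|\le C_1\log n,$$
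rounded to precision $n^{-C_1}$, where $\mathbf k$ is a multi-index. Let $\mathcal N_n$ contain one prior for each pattern that occurs. Then $\log|\mathcal N_n|\le C(\log n)^{d+1}$.

Fix $\theta_0\in\Theta$. For $s\in E_n$, the function $p_\zeta(s)/p_{\theta_0}(s)$ is bounded by $n^a$ on $U$ and is at least $n^{-a}$ on $\Theta$. Its Taylor coefficients in $(\zeta-\vartheta_j)/\varrho$ are at most $n^a2^{-|\mathbf k|}$. So, for $C_1$ large, every $G'$ and its representative $\tilde G\in\mathcal N_n$ satisfy
$$|f_{G'}-f_{\tilde G}|\le n^{-2}(f_{G'}\wedge f_{\tilde G})\quad\text{on }E_n.$$
It follows that $\hel(G',\tilde G)\le C/n$.

With probability $1-C/n$ all $S_i$ lie in $E_n$, and then $|\Lambda(G')-\Lambda(\tilde G)|\le1$ for all $G'$. On this event the representative of any $G'\in\mathcal G_n$ satisfies $\Lambda(\tilde G)\ge\Lambda(G)-c_n$, where $c_n=2+\log(n|\mathcal N_n|/\alpha)$. As in the proof of Theorem~\ref{theo:fdr},
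$$\E\, e^{\{\Lambda(\tilde G)-\Lambda(G)\}/2}\le\{1-\hel^2(G,\tilde G)\}^n.$$
Hence the probability that some $\tilde G\in\mathcal N_n$ with $\hel(G,\tilde G)\ge\varepsilon_n/2$ has $\Lambda(\tilde G)\ge\Lambda(G)-c_n$ is at most $|\mathcal N_n|\exp(c_n/2-n\varepsilon_n^2/4)$. This is at most $1/n$ if the constant in $\varepsilon_n$ is large.\qed

\subsection{Proof of Proposition~\ref{prop:spare}}

For bounded $g_0$, the functions $\theta\mapsto\E_\theta g_0(S')$ are continuous by Scheff\'e's lemma. A signed measure that annihilates all of them has total mass zero, and its positive and negative parts give the same law of $S'$. By identifiability it vanishes. By the Hahn--Banach theorem these functions are dense in $C(\Theta)$. Choose $g_0$ with $|\E_\theta g_0(S')-w(\theta)|\le\eta$ on $\Theta$, and take $g=\mathbf 1_A(Y')g_0(S')$.\qed

\subsection{Proof of Theorem~\ref{theo:relative}}

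Put $e_n=M_n(\log n)^{d+1}/n$. For an event $A$ let $a=\int Q_\theta(A)\,dG$ and $a'=\int Q_\theta(A)\,dG'$. Fix a continuous $w$ and $\eta_1>0$. By Assumption~\ref{assu:relative} and~\eqref{eq:cs},
\begin{equation}\label{eq:rel}
\begin{aligned}
\Big|\int wQ_\theta(A)\,d(G'-G)\Big|&\le\eta_1(a+a')+C/n+C\sqrt{e_n(a+a')}\\
&\le2\eta_1(a+a')+Ce_n.
\end{aligned}
\end{equation}
The choice $w=1$, $\eta_1=1/4$ gives $a'\le3a+Ce_n$.

Consider the functions $w_s(\theta)=p_\theta(s)/p_{\theta_0}(s)$ with $W(s)\le w_0$. They take values in $[e^{-w_0},e^{w_0}]$, and they are equicontinuous by Cauchy's estimates. So they have a finite $\eta_1$-net in $C(\Theta)$. Applying~\eqref{eq:rel} to its elements gives, uniformly in $s$ and $A$,
$$\Big|\int w_sQ_\theta(A)\,d(G'-G)\Big|\le3\eta_1(a+a')+Ce_n\le\eta_2\int w_sQ_\theta(A)\,dG+C_2e_n,$$
where $\eta_2=12\eta_1e^{w_0}$. Use this with $A=\{T(s,\cdot)\ge z\}$ for the numerator of~\eqref{eq:oracle}, and with $A$ the whole space for the denominator. If $C_2e^{w_0}e_n\le\eta_2<1/2$, we obtain
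$$P_{G'}(z,s)\le\frac{1+\eta_2}{1-2\eta_2}P_G(z,s)+Ce_n,$$
which is the claim for $\eta_1$ small. If instead $C_2e^{w_0}e_n>\eta_2$, the claim holds with a larger constant because $P_{G'}\le1$.\qed

\subsection{Proof of Theorem~\ref{theo:power}}

Fix $\xi\in(0,1)$, and let $\eta\in(0,\xi)$ be so small that
\begin{equation}\label{eq:eta}
(1+2\eta)\alpha'<\alpha(1-\eta/\xi-2\eta).
\end{equation}
We first find sets $E$ with $\sup_\theta\PP_\theta[S\notin E]\le\eta^2$ for large $n$, such that with probability tending to one,
\begin{equation}\label{eq:typical}
P_i\vee(k_n/n)\le(1+\eta)P_i^*+o(n_1/n)\quad\text{for all $i$ with }S_i\in E.
\end{equation}
Choose $w_0$ with $\sup_\theta\PP_\theta[W>w_0]\le\eta^2/2$. In case (a), take $E=\{W\le w_0\}$ and apply Proposition~\ref{prop:hellinger} and Theorem~\ref{theo:relative}. In case (b), take $E=\{W\le w_0,\ \bar\Delta_G\le(\rho_nn_1/n)^{1/2}\}$ and apply Proposition~\ref{prop:hellinger}. Since $p_\theta\le e^{w_0}f_G$ on $\{W\le w_0\}$, the second constraint removes probability at most $e^{w_0}(n\rho_n/n_1)^{1/2}\to0$.

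Let $R=|\mathcal D^*(\alpha')|$. If $R<\xi n_1$, the count in~\eqref{eq:power} is at most $\xi n_1$. Suppose that $R\ge\xi n_1$, and let $\mathcal D'=\{i\in\mathcal D^*(\alpha'):S_i\in E\}$. Outside an event of probability $\eta+o(1)$, the bound~\eqref{eq:typical} and the following two statements hold.
\begin{itemize}
\item At most $\eta n_1$ non-nulls have $S_i\notin E$, by Markov's inequality.
\item $V_{E^c}(\alpha'R/n)\le2\eta R$, by Proposition~\ref{prop:max} with $k=\alpha'\xi n_1\to\infty$.
\end{itemize}
Then $|\mathcal D'|\ge(1-\eta/\xi-2\eta)R$. By~\eqref{eq:eta}, \eqref{eq:typical} and $\alpha_n\to\alpha$, every $i\in\mathcal D'$ satisfies
$$P_i\vee(k_n/n)\le(1+2\eta)\alpha'R/n\le\alpha_n|\mathcal D'|/n$$
for large $n$. So BH rejects all of $\mathcal D'$, and the count in~\eqref{eq:power} is at most $\eta n_1$. The limit superior in~\eqref{eq:power} is therefore at most $\xi+\eta\le2\xi$, and $\xi$ was arbitrary.\qed

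\section{Proofs for Section~\ref{sec:exp}}\label{app:exp}

Assumption~\ref{assu:exp} is invariant under translation of $\theta$, so we take $0$ to be interior to $\Theta$. Then $\sigma(s)\ge c|s|$ and $\sigma_\Theta(s):=\max_{\theta\in\Theta}\theta\cdot s\ge0$. Note that $B$ is open and convex, and that $\Theta\subset B\subset\mathcal O$.

\subsection{Properties of the extremal function}

The next lemma is standard in pluripotential theory. We include a proof because $\Omega$ is unbounded.

\begin{lemm}\label{lemm:omega}
The function $\omega$ is continuous and plurisubharmonic, each $\Omega_\gamma$ is connected, and $\Omega_1=\Omega$. For $0<\beta<1$ the set $\{\omega\le\beta\}$ is compact. If $F$ is holomorphic on $\Omega$, with $|F|\le1$ on $\Theta$ and $|F|\le M$ on $\{\omega\le\beta\}$, where $M>1$, then $|F|\le M^{\omega/\beta}$ on $\Omega_\beta$.
\end{lemm}

\begin{proof}
Call $u$ admissible if it appears in the definition of $\omega$.

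\emph{Continuity.} Given $\theta\in\Theta$, choose real affine coordinates $w$ centered at $\theta$ in which $[0,1]^d\subset\Theta$ and $\{\max_j|w_j|<2\}\subset\Omega$. Let $v$ be the harmonic measure of the outer circle in $\{|w|<2\}\setminus[0,1]$, extended by zero on $[0,1]$. The maximum principle, applied one variable at a time, gives $u(w)\le\sum_jv(w_j)$ for admissible $u$. So for each $\eta>0$ we have $\omega\le\eta$ on a neighborhood $N$ of $\Theta$.

Let $\zeta,\zeta'$ lie in a fixed compact subset of $\Omega$. Take $\lambda<1$ close to $1$, and then $|\zeta-\zeta'|$ small. The map
$$\phi(w)=\lambda w+(1-\lambda)\{\zeta'+(\zeta-\zeta')/(1-\lambda)\}$$
sends $\Omega$ into $\Omega$, $\Theta$ into $N$, and $\zeta'$ to $\zeta$. If $u$ is admissible, so is $u\circ\phi-\eta$. Thus $\omega(\zeta)\le\omega(\zeta')+\eta$. So $\omega$ is continuous, and hence plurisubharmonic. The maximum principle gives $\Omega_1=\Omega$. Also $u(\lambda\,\cdot)$ is admissible for $0\le\lambda\le1$, so $\Omega_\gamma$ is star-shaped.

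\emph{Compactness.} Let $w$ be a real affine function that is positive on $B$, so that $\re w>0$ on $\Omega$. Suppose that $\re\zeta$ is at a small distance $t$ from $\partial B$. Choose $w$ with unit gradient and $\re w(\zeta)=t$, and put $c_1=\operatorname{dist}(\Theta,\partial B)$. Then
$$\log\Big|\frac{c_1}{w-\mathrm i\operatorname{Im}w(\zeta)+t}\Big|\Big/\log\frac{c_1}t$$
is admissible, and its value at $\zeta$ tends to $1$ as $t\to0$.

Since $B$ contains no line, there are $d$ such functions $w$ with independent gradients. If $|\zeta|$ is large, then $t=|w(\zeta)|$ is large for one of them. With $c_2=\max_\Theta w$, the function
$$\log\Big|\frac{tw}{c_2(t+w)}\Big|\Big/\log\frac t{c_2}$$
is admissible, and its value at $\zeta$ tends to $1$ as $t\to\infty$. Hence $\{\omega\le\beta\}$ is compact.

\emph{The last claim.} The function equal to $\max\{\omega,\beta\log|F|/\log M\}$ on $\Omega_\beta$ and to $\omega$ elsewhere is admissible, so it is at most $\omega$.
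\end{proof}

\subsection{Proof of Theorem~\ref{theo:exponent}: upper bound}

We use the following result \citep[Theorem~4.4.2]{hormander}. If $\Omega'\subset\CC^d$ is open and convex, $\varphi$ is plurisubharmonic on $\Omega'$, and $\psi$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\psi|^2e^{-\varphi}<\infty$, then $\bar\partial v=\psi$ has a solution with
$$\int_{\Omega'}|v|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int_{\Omega'}|\psi|^2e^{-\varphi}.$$

\begin{lemm}\label{lemm:holder}
For $0<\gamma'<\gamma\le1$ there are a compact $V\subset\Omega_\gamma$ and a constant $C$ such that, for all $\Phi$ holomorphic on $\Omega_\gamma$ and all priors,
$$\Big|\int\frac\Phi L\,d(G-G')\Big|\le C\|\Phi\|_V\,\hel(G,G')^{\gamma'}.$$
\end{lemm}

\begin{proof}
Fix $\gamma_1\in(\gamma',\gamma)$, and $\lambda>\lambda'>1$ such that $\lambda\{\omega\le\gamma_1\}\subset\Omega_\gamma$. The function $u=\omega(\cdot/\lambda)$ is plurisubharmonic on $\lambda\Omega$ and vanishes on $\Theta$. Let $\tau$ be a smooth cutoff that equals $1$ near $\{u\le\gamma_1\}$ and has compact support $V\subset\Omega_\gamma$. Normalize $\|\Phi\|_V=1$. Choose real affine functions $w_1,\dots,w_d$ with independent gradients that are at least $1$ on $\lambda B$. Then $\Xi=\prod_jw_j^{d+3}$ satisfies $|\Xi(\zeta)|\ge c(1+|\zeta|)^{d+3}$ on $\lambda\Omega$. Put $\tilde\Phi(\zeta)=\Phi(\zeta)\Xi(\zeta)e^{-\zeta\cdot s_0}$.

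\emph{Step 1: approximation on a larger tube.} For $N\ge0$, solve $\bar\partial v=\tilde\Phi\,\bar\partial\tau$ on $\lambda\Omega$ with weight $\varphi=2Nu$. Since $u>\gamma_1$ on the support of $\bar\partial\tau$,
$$\int|v|^2e^{-2Nu}(1+|\zeta|^2)^{-2}\le Ce^{-2N\gamma_1}.$$
The function $F=\tau\tilde\Phi-v$ is holomorphic on $\lambda\Omega$, and $v$ is holomorphic on the neighborhood $\{u<\gamma_1-\gamma'\}$ of $\Theta$. The set $\lambda'\Omega$ is at positive distance from the boundary of $\lambda\Omega$. With $M=e^{N(1-\gamma_1)}$, the mean value inequality gives
$$\|F-\tilde\Phi\|_\Theta\le Ce^{-N\gamma'},\qquad|F(\zeta)|\le CM(1+|\zeta|^2)\quad\text{on }\lambda'\Omega.$$

\emph{Step 2: an unbiased estimator.} The inverse Laplace transform
$$\phi(s)=(2\pi)^{-d}\int_{\RR^d}(F/\Xi)(x+\mathrm iy)\,e^{-(x+\mathrm iy)\cdot s}\,dy$$
converges absolutely, and by Cauchy's theorem it does not depend on $x\in\lambda'B$. Optimizing over $x$ gives
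$$|\phi(s)|^2\le CM^2e^{-\lambda'\{\sigma(s)+\sigma_\Theta(s)\}}\le CM^2e^{-\sigma(s)-\sigma_\Theta(s)-c|s|}.$$
Set $g(s_0+s)=\phi(s)/b(s_0+s)$ where $\sigma(s)<\infty$, and $g=0$ elsewhere. For $\theta\in\Theta$, Fourier inversion gives
$$\E_\theta g(S)=\frac{e^{\theta\cdot s_0}F(\theta)}{\Xi(\theta)L(\theta)}=\frac{\Phi(\theta)}{L(\theta)}+O(e^{-N\gamma'}).$$
Assumption~\ref{assu:exp} with $\delta<c$ gives $\E_\theta|g(S)|^2\le CM^2$. By~\eqref{eq:cs}, the quantity in the lemma is at most $C\{e^{-N\gamma'}+e^{N(1-\gamma_1)}\hel(G,G')\}$. Take $N=\log\{1/\hel(G,G')\}$, or let $N\to\infty$ if $\hel(G,G')=0$.
\end{proof}

Let $\gamma'<\gamma<\gamma^*$. Apply the lemma to $\Phi(\zeta)=b(s)e^{\zeta\cdot s}h_z(\zeta)$, with $h_{-\infty}=1$. The real parts of points in $V$ form a compact subset of $\mathcal O$, so $\int b(s)\sup_V|e^{\zeta\cdot s}|\,ds<\infty$. By~\eqref{eq:rho}, $\rho_n\le C\varepsilon_n^{\gamma'}$. Since $\gamma'<\gamma^*$ was arbitrary, the upper bound follows.\qed

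\subsection{Proof of Theorem~\ref{theo:exponent}: lower bound}

Suppose that $\risk_n=O(n^{-\gamma/2})$ with $0<\gamma\le1$. We show that $\gamma^*\ge\gamma$.

Let $G_0$ be uniform on $\Theta$. For all $\theta\in\Theta$ and $\delta>0$ we have $f_{G_0}(s)\ge c_\delta\,b(s)e^{\theta\cdot s-\delta|s|}$. Each $x\in B$ satisfies $2x-\theta\in\mathcal O$ for some $\theta\in\Theta$. Hence $\zeta\mapsto b(s)e^{\zeta\cdot s}$ is a locally bounded, and so holomorphic, map from $\Omega$ to $L^2(1/f_{G_0})$.

Fix $\beta\in(0,1)$. Choose a ball $E$ with $\int_Eb>0$, so small that $L_E(\zeta)=\int_Eb(s)e^{\zeta\cdot s}ds$ has no zero in the compact set $\{\omega\le\beta\}$. Put $h=h_zL_E/L$ on $\Theta$, so that $0\le h\le1$. All constants below are uniform in $z$.

We claim that
\begin{equation}\label{eq:modulus}
\Big|\int h\,d\Delta\Big|\le C\chi(\Delta)^\gamma\quad\text{whenever }\|\Delta\|\le1.
\end{equation}
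If $\Delta(\Theta)=0$ and $\|\Delta\|=1$, this is trivial for $\chi(\Delta)>1/2$, and otherwise follows from Lemma~\ref{lemm:twopoint} with $n$ as large as allowed. Scaling gives it for all $\Delta$ of total mass zero and norm at most $2$. For general $\Delta$, subtract $\Delta(\Theta)G_0$ and use $|\Delta(\Theta)|\le1\wedge\chi(\Delta)$. Taking differences of point masses in~\eqref{eq:modulus} shows that $h$ is continuous.

By the Hahn--Banach theorem, the distance in $C(\Theta)$ from $h$ to the convex set $\{\theta\mapsto\E_\theta g(S):\|g\|_{L^2(f_{G_0})}\le M\}$ equals $\sup_{\|\Delta\|\le1}\{\int h\,d\Delta-M\chi(\Delta)\}$. Moreover, $\chi^\gamma\le e^{-\gamma j}+e^{(1-\gamma)j}\chi$ for every $j\ge0$. So~\eqref{eq:modulus} yields functions $g_j$ with
$$\|g_j\|_{L^2(f_{G_0})}\le Ce^{(1-\gamma)j},\qquad\sup_{\theta\in\Theta}|\E_\theta g_j(S)-h(\theta)|\le Ce^{-\gamma j}.$$

The functions $F_j(\zeta)=\int g_j(s)b(s)e^{\zeta\cdot s}ds$ are holomorphic on $\Omega$. They satisfy $|F_j-L_Eh_z|\le Ce^{-\gamma j}$ on $\Theta$, and $|F_j|\le Ce^{(1-\gamma)j}$ on $\{\omega\le\beta\}$. By Lemma~\ref{lemm:omega},
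$$|F_{j+1}-F_j|\le Ce^{-j(\gamma-\omega/\beta)}\quad\text{on }\Omega_\beta.$$
So $F_j/L_E$ converges locally uniformly on $\Omega_{\gamma\beta}$ to a holomorphic extension of $h_z$, with bounds uniform in $z$. Thus $\gamma^*\ge\gamma\beta$, and we let $\beta\to1$.\qed

\subsection{Proof of Corollary~\ref{coro:zeros}}

We have $h_z=N_z/L_1$, where $N_z(\zeta)=\int_{T\ge z}e^{\zeta\cdot t}\,d\mu$ is holomorphic on $\Omega$ and $|N_z(\zeta)|\le L_1(\re\zeta)$. This proves the inequality.

Now let $t=\phi(T)$, and suppose that $L_1(\zeta)=0$ with $\omega(\zeta)<\gamma<\gamma^*$. The identity $N_z=L_1h_z$ extends from $\Theta$ to the connected set $\Omega_\gamma$, so $N_z(\zeta)=0$ for all $z$. Then the image of the complex measure $e^{\zeta\cdot t}\mu$ under $T$ vanishes. But this image has the nowhere vanishing density $e^{\zeta\cdot\phi}$ with respect to the image of $\mu$, a contradiction. The last statement follows from Theorem~\ref{theo:exponent} and $\Omega_1=\Omega$.\qed

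\section{Proofs for Section~\ref{sec:nb}}\label{app:nb}

If $X\sim\NB(\cdot\,;r,q)$, then $\E(1-u)^X=(1+qu)^{-r}$ for $u$ near $0$. Formula~\eqref{eq:nb} is holomorphic on $\mathcal U=\CC\times\{\re q>0\}$. On a compact set $V\subset\mathcal U$ it is bounded by $C\varrho^y(R)_y/y!$ for some $R<\infty$ and $\varrho<1$. Hence $\sum_s\|p_\cdot(s)\|_V<\infty$, and $Q_\cdot(A)$ is holomorphic with $\sup_A\|Q_\cdot(A)\|_V<\infty$. At $r=0$, formula~\eqref{eq:nb} is the point mass at zero for every $q$.

\subsection{Proof of Theorem~\ref{theo:nbrate}: upper bound}

\begin{lemm}\label{lemm:nb}
Let $0<\beta<\kappa_1$. There are a compact $V\subset\mathcal U$ and a constant $C$ such that, for every $h$ holomorphic on $\mathcal U$ with $h(0,\cdot)$ constant, every integer $D\ge1$ and all priors,
$$\Big|\int h\,d(G-G')\Big|\le C\|h\|_V\big\{D^Ce^{-\beta D}+(CD)^D\hel(G,G')\big\}.$$
\end{lemm}

\begin{proof}
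Write $\Delta=G-G'$, $\hel=\hel(G,G')$ and $x=q^2$. Let $x\in[x_-,x_+]\subset(0,\infty)$ on $\Theta$.

\emph{Step 1: what two controls can estimate.} For small complex $a,b$, let $u,v$ be the roots of $w^2-aw+b$. The statistic $(1-u/\ell_1)^{s_1}(1-v/\ell_2)^{s_2}$ has mean $(1+aq+bq^2)^{-r}$ and bounded second moment. By~\eqref{eq:cs}, the holomorphic function $\int(1+aq+bq^2)^{-r}d\Delta$ is bounded by $C\hel$ on a polydisc. The coefficient of $a^jb^k$ in the integrand is $(-1)^{j+k}(r)_{j+k}\,q^{j+2k}/(j!\,k!)$. Cauchy's estimates with $j=2i$ and $k=m-i$ give
$$\Big|\int(r)_{m+i}\,x^m\,d\Delta\Big|\le(m+i)!\,C^m\hel,\qquad m\ge1,\quad0\le i\le m.$$
A polynomial $P$ of degree at most $D\le m$ has a Newton expansion $P(r)=\sum_{i\le D}c_i(r+m)_i/i!$, with $|c_i|\le2^i\|P\|_{[-2m,-m]}\le2^i(Cm)^D\|P\|_I$. Since $(r)_m(r+m)_i=(r)_{m+i}$, we obtain
\begin{equation}\label{eq:moments}
\Big|\int P(r)\frac{(r)_m}{m!}x^m\,d\Delta\Big|\le C^m(Cm)^D\|P\|_I\,\hel.
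\end{equation}

\emph{Step 2: removing low powers of $x$.} Since $\beta<\kappa_1$, the ellipse $\mathcal E=\mathcal E_\beta(I)$ lies in $\{\re\zeta>-1\}$. Write $h(\zeta,\sqrt x)=h(0,\cdot)+\zeta\,\phi(\zeta,x)$. The constant term integrates to zero. Let $\mathcal E'\subset\{\re x>0\}$ be an ellipse with foci $x_-/2$ and $x_+$. Choose $V$ so that $|\phi|\le C\|h\|_V$ on $\mathcal E\times\mathcal E'$, and normalize $\|h\|_V=1$.

Let $\phi_1$ be the Chebyshev truncation of $\phi$ in $x$ on $[x_-/2,x_+]$ at degree $A_1D$. For a large integer $A_1$ and all $\zeta\in\mathcal E$, we have $|\phi_1-\phi|\le Ce^{-\beta D}$ on this interval. By Bernstein's inequality, $|\phi_1|\le C^D$ on $[0,x_+]$. With $N=A_2D$, put
$$\tau(x)=\PP\big[\mathrm{Bin}(N,x/x_+)\ge3Nx_-/(4x_+)\big].$$
This polynomial maps $[0,x_+]$ into $[0,1]$. By Hoeffding's inequality, $\tau\le e^{-cN}$ on $[0,x_-/2]$ and $1-\tau\le e^{-cN}$ on $[x_-,x_+]$. For a large integer $A_2$, $\tau$ is divisible by $x^D$, and
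$$\phi_2(\zeta,x):=\tau(x)\phi_1(\zeta,x)=\sum_{m=D}^{AD}a_m(\zeta)x^m,\qquad A=A_1+A_2,$$
satisfies
\begin{equation}\label{eq:phi2}
|\phi_2|\le C\ \text{ on }\mathcal E\times[0,x_+],\qquad|\phi_2-\phi|\le Ce^{-\beta D}\ \text{ on }\mathcal E\times[x_-,x_+].
\end{equation}
The $a_m$ are entire, and the first bound implies $\|a_m\|_{\mathcal E}\le C^D$.

\emph{Step 3: dividing by $(r)_m$.} For $r\in I$ and $x\in[0,x_+]$ define
$$\Psi(\zeta;r,x)=\sum_m a_m(\zeta)\frac{\zeta\,(r)_m}{(\zeta)_m}x^m.$$
This is holomorphic in $\re\zeta>-1$, and $\Psi(r;r,x)=r\phi_2(r,x)$. Fix an integer $k>r_++2$. Then
$$\frac{\zeta\,(r)_m}{(\zeta)_m}=\frac{(\zeta+m)_k}{(\zeta+1)_{k-1}}\cdot\frac{\Gamma(\zeta+k)}{\Gamma(r)\Gamma(\zeta+k-r)}\int_0^1v^m\,v^{r-1}(1-v)^{\zeta+k-r-1}\,dv.$$
Multiplying the coefficient of $x^m$ by $(\zeta+m)_k$ amounts to applying a polynomial of degree $k$ in the operator $x\,\partial_x$. By Markov's inequality, this increases the supremum over $[0,x_+]$ by a factor of at most $CD^{2k}$. The integral averages the values at $vx\in[0,x_+]$ against a measure of bounded variation. So~\eqref{eq:phi2} gives $|\Psi|\le CD^{2k}$ for $\zeta\in\mathcal E$.

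Now apply $\Pi_D$ in the variable $\zeta\in I$, and evaluate at $\zeta=r$. This gives
$$\Big|r\phi_2(r,x)-\sum_{m=D}^{AD}P_m(r)\frac{(r)_m}{m!}x^m\Big|\le CD^{2k}e^{-\beta D},\qquad P_m=\Pi_D\Big[\frac{m!\,a_m(\zeta)}{(\zeta+1)_{m-1}}\Big].$$
Here $\|P_m\|_I\le C^D$. Combining this with~\eqref{eq:moments} and~\eqref{eq:phi2} proves the lemma.
\end{proof}

Apply the lemma to $h=p_\theta(s)Q_\theta\{T(s,\cdot)\ge z\}$ and sum over $s$. By~\eqref{eq:rho},
$$\rho_n\le C\{D^Ce^{-\beta D}+(CD)^D\varepsilon_n\}.$$
For fixed $\eta\in(0,1/2)$, take $D=\lfloor(\frac12-\eta)\log n/\log\log n\rfloor$. The second term is then at most $n^{-\eta+o(1)}$. Letting $\eta\to0$ and $\beta\to\kappa_1$ gives the upper bound for $\rho_n$, and hence for $\risk_n$.\qed

\subsection{Proof of Theorem~\ref{theo:nbrate}: lower bound}

Fix $s$ and integers $z,m\ge1$ with $\max_js_j\le m$ and $z\le mK'$. We show that
\begin{equation}\label{eq:lower}
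\risk_n\wedge\risk_n(z,s)\ge\exp\Big\{-\Big(\frac{\kappa_m}2+o(1)\Big)\frac{\log n}{\log\log n}\Big\}.
\end{equation}
The choice $s=0$, $z=m=1$ then completes the proof of~\eqref{eq:nbrate}.

\emph{Step 1: the line $r=-m$.} We have $\NB(y;-m,q)=\binom my(-q)^y(1+q)^{m-y}$, which is zero for $y>m$. So every $p_{-m,q}(s')$ is a polynomial in $q$ of degree at most $mK$, and the degree is exactly $mK$ for $s'=s$. Likewise, $Q_{-m,q}\{T<z\}$ has degree at most $mK'$. Its coefficient of $q^{mK'}$ is
$$\prod_j(\ell_j')^m\sum_{t<z}(-1)^t\binom{mK'}t=(-1)^{z-1}\binom{mK'-1}{z-1}\prod_j(\ell'_j)^m\ne0.$$
Let $\Delta_2$ be a divided difference of order $m(K+K')$ at distinct points of $J$, scaled so that $\|\Delta_2\|=1$. Define
$$\Psi_0(r)=\int p_{r,q}(\cdot)\,d\Delta_2(q),\qquad\Psi_1(r)=\int p_{r,q}(s)Q_{r,q}\{T<z\}\,d\Delta_2(q).$$
Then $\Psi_0(-m)=0$ and $\Psi_1(-m)\neq0$.

\emph{Step 2: growth in $r$.} Let $q^*$ be the largest support point of $\Delta_2$, and let $G_0$ be the point mass at $(r_-,q^*)$. For a library size $\ell$, put $\pi=\ell q^*/(1+\ell q^*)$ and choose $v\in(\sqrt\pi,1)$. The binomial series gives $(|r|)_y/y!\le v^{-y}(1-v)^{-|r|}$. So for complex $r$ and $0<q\le q^*$,
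$$|\NB(y;r,\ell q)|\le e^{C|r|}(\pi/v)^y,\qquad\text{while}\qquad\NB(y;r_-,\ell q^*)\ge\frac{c\,\pi^y}{1+y}.$$
Since $\pi/v^2<1$, $\Psi_0$ is an entire function with values in $\ell^2(1/f_{G_0})$, and $\|\Psi_0(r)\|\le Ce^{C|r|}$. Also $|\Psi_1(r)|\le Ce^{C|r|}$. By Cauchy's estimates, the Taylor polynomials of degree $D$ at $-m$ approximate both functions on $I$ with error at most $(C/D)^D$.

\emph{Step 3: extrapolation.} Let $r_0,\dots,r_D$ be the extreme points of the Chebyshev polynomial of degree $D$ on $I$. Lagrange interpolation gives weights with $P(-m)=\sum_j\lambda_jP(r_j)$ whenever $\deg P\le D$. The weights alternate in sign. Taking $P$ to be the Chebyshev polynomial shows that $\sum_j|\lambda_j|=\cosh(D\kappa_m)$.

Let $\Delta_1=\sum_j\lambda_j\delta_{r_j}/\cosh(D\kappa_m)$ and $\Delta=\Delta_1\otimes\Delta_2$. Then $\Delta(\Theta)=0$ and $\|\Delta\|=1$. By Steps 1 and 2,
$$\chi(\Delta)=\Big\|\int\Psi_0\,d\Delta_1\Big\|\le(C/D)^D,\qquad\Big|\int\Psi_1\,d\Delta_1\Big|\ge c\,e^{-D\kappa_m}-(C/D)^D.$$
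For fixed $\eta>0$, take $D=\lceil(\frac12+\eta)\log n/\log\log n\rceil$, so that $(C/D)^D=o(n^{-1/2})$. Replacing $\{T<z\}$ by $\{T\ge z\}$ changes the absolute value of the last integral by at most $|f_\Delta(s)|\le\chi(\Delta)$. Lemma~\ref{lemm:twopoint} now gives
$$4\{\risk_n\wedge\risk_n(z,s)\}\ge c\,e^{-D\kappa_m}-Cn^{-1/2}.$$
Letting $\eta\to0$ proves~\eqref{eq:lower}.\qed

\begin{rema}[Using the treated counts of other genes]
Suppose that each other gene is non-null with a fixed probability $\epsilon>0$, with an unrestricted non-null law. Then~\eqref{eq:lower} also holds for estimators that see $Y_2,\dots,Y_n$. Indeed, use the priors $(G_0+|\Delta|\pm\epsilon\Delta/4)/2$, which costs only a constant factor. Their ratio is at most $(1+\epsilon/4)/(1-\epsilon/4)$, so the two null laws of $Y$ given $S$ are within total variation distance $\epsilon$. Mixing each with weight $\epsilon$ on a suitable non-null law makes them equal. The $Y_j$ then carry no information beyond the $S_j$.
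\end{rema}

\subsection{Proof of Theorem~\ref{theo:nbpower}}

The FDR bound is Theorem~\ref{theo:fdr}. Case (b) follows from Theorems~\ref{theo:power}(b) and~\ref{theo:nbrate}. For case (a), by Theorem~\ref{theo:power}(a) it suffices to verify Assumption~\ref{assu:relative} with $M_n=\exp\{(\log\log n)^4\}=n^{o(1)}$.

Let $\ell=\max_j\ell_j'$ and $\pi=\ell q/(1+\ell q)$. Binomial thinning of two controls gives independent $X_1,X_2\sim\NB(\cdot\,;r,\ell q)$. For $y$ with total $t$, put
$$Q^\circ_\theta(y)=\prod_j\NB(y_j;r,\ell q)=a_y(r)\,\pi^t(1-\pi)^{K'r},\qquad a_y(r)=\prod_j\frac{(r)_{y_j}}{y_j!}.$$
Fix $w$ and $\eta$. We construct below statistics $g_y(X_1,X_2)$ such that, on $\Theta$,
\begin{equation}\label{eq:gy}
|\E_\theta g_y-w(\theta)Q_\theta^\circ(y)|\le\eta\, Q^\circ_\theta(y),\qquad\E_\theta g_y^2\le e^{C\log^3(2+t)}Q_\theta^\circ(y).
\end{equation}

\emph{Why~\eqref{eq:gy} suffices.} The law $Q_\theta$ is a thinning of $Q_\theta^\circ$. So $Q_\theta(A)=\sum_yv_A(y)Q^\circ_\theta(y)$, with weights $v_A(y)\in[0,1]$ that do not depend on $\theta$. For a large constant $C_0$, totals above $C_0\log n$ have $Q_\theta^\circ$-probability at most $1/n$. Let $g$ be the sum of $v_A(y)g_y$ over the remaining $y$, of which there are at most $(1+C_0\log n)^{K'}$. The bias bound in Assumption~\ref{assu:relative} follows by summing~\eqref{eq:gy}. The second moment bound follows from the Cauchy--Schwarz inequality.

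\emph{Bounded totals.} Apply Lemma~\ref{lemm:nb} to the model for $(X_1,X_2)$, with $h$ equal to $r$ times a polynomial, and let $D\to\infty$. Such $h$ are dense in $C(\Theta)$, so $(X_1,X_2)$ identifies the prior. As in the proof of Proposition~\ref{prop:spare}, the means of bounded statistics are then dense in $C(\Theta)$. Since $Q_\theta^\circ(y)$ is bounded below on $\Theta$, this gives~\eqref{eq:gy} for any finite set of $y$. So we may assume that $t$ is large.

\emph{Large totals.} By the Weierstrass theorem there are finitely many polynomials $w_j$ with
$$\Big|w(\theta)-(1-\pi)^{(2-K')r}\sum_jw_j(r)\pi^j\Big|\le\eta/2\quad\text{on }\Theta.$$
The sum $X=X_1+X_2$ has probabilities $m_\theta(u)=\pi^u(1-\pi)^{2r}(2r)_u/u!$. Hence
$$Q_\theta^\circ(y)(1-\pi)^{(2-K')r}w_j(r)\pi^j=F_j(r)\,m_\theta(t+j),\qquad F_j(r)=\frac{w_j(r)a_y(r)(t+j)!}{(2r)_{t+j}}.$$
On compact subsets of $\{\re r>0\}$, $|(r)_k/k!|$ is of order $(1+k)^{\re r-1}$. So $|F_j|\le t^C$ on a fixed ellipse around $I$, and $m_\theta(t+j)\le t^CQ_\theta^\circ(y)$ on $\Theta$.

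Let $P_j=\Pi_D[F_j(r)(r+\frac12)_D]$. The same order estimate gives
$$\big\|F_j-P_j/(r+\tfrac12)_D\big\|_I\le t^CD^Ce^{-cD}.$$
Take $D=\lceil C_1\log t\rceil$ with $C_1$ large. For large $t$ we then have $2D\le t$, and $\sum_jm_\theta(t+j)P_j(r)/(r+\frac12)_D$ is within $\eta Q^\circ_\theta(y)$ of $w(\theta)Q^\circ_\theta(y)$. It remains to estimate this sum without bias.

Given $X\ge2k$, the count $X_1$ is beta-binomial with parameters $(X,r,r)$. Write $x^{[k]}$ for the falling factorial. The statistic $U_k=4^kX_1^{[k]}X_2^{[k]}/X^{[2k]}$ lies in $[0,4^k]$ and satisfies
$$\E_\theta[U_k\mid X]=\frac{4^k(r)_k^2}{(2r)_{2k}}=\frac{(r)_k}{(r+\frac12)_k}.$$
Expand $P_j(r)=\sum_{k\le D}c_{jk}\,(r)_k\,(r+k+\frac12)_{D-k}$. Evaluating at $r=0,-1,\dots,-D$ gives a triangular system for the $c_{jk}$. Its diagonal entries are at least $1/2$ in absolute value, and all its entries are at most $D^D$. By Bernstein's inequality its right-hand sides are at most $t^C(CD)^{2D}$. So the expansion exists, and $|c_{jk}|\le e^{CD^3}$. Set
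$$g_y=\sum_j\mathbf 1\{X=t+j\}\sum_{k\le D}c_{jk}U_k.$$
Then $\E_\theta g_y=\sum_jm_\theta(t+j)P_j(r)/(r+\frac12)_D$, and $\E_\theta g_y^2\le e^{CD^3}\sum_jm_\theta(t+j)$. This proves~\eqref{eq:gy}.\qed

\end{document}
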